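\documentclass[a4paper, 12pt, reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EEo}{\EE^{(0)}}
\newcommand{\GGo}{\GG^{(0)}}
\newcommand{\IE}{\mathcal{I}^\EE}
\newcommand{\IG}{\mathcal{I}^\GG}
\newcommand{\supp}{\operatorname{supp}}
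\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title[A short proof of the uniqueness theorem]{A short proof of the uniqueness theorem for twisted groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\EE$ be a twist over a Hausdorff \'etale groupoid $\GG$, and let $\IE$ and $\IG$ be the interiors of their isotropy. Armstrong proved that every homomorphism of $C_r^*(\GG;\EE)$ that is injective on $C_r^*(\IG;\IE)$ is injective. We derive this theorem directly from the definition of the reduced norm, using one lemma about bisections and one norm estimate. The proof needs no extensions of states, no C*-algebras of isotropy groups, and no Baire category argument, and it applies whether or not $\GG$ is second-countable.
\end{abstract}

\maketitle

\section{Introduction}

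\subsection{Background}

Our aim is to give a short and self-contained proof of Armstrong's uniqueness theorem \cite[Theorem~6.3]{Armstrong}. The theorem concerns the reduced C*-algebra $C_r^*(\GG;\EE)$ of a twist $\EE$ over a second-countable Hausdorff \'etale groupoid $\GG$, a construction due to Renault \cite{Renault} and Kumjian \cite{Kumjian}. It says that injectivity of a homomorphism of $C_r^*(\GG;\EE)$ can be tested on the subalgebra $C_r^*(\IG;\IE)$ coming from the interior of the isotropy. The untwisted case was proved earlier by Brown, Nagy, Reznikoff, Sims, and Williams \cite[Theorem~3.1(b)]{BNRSW}.

The proofs in \cite{BNRSW} and \cite{Armstrong} follow the same plan. The Baire category theorem supplies a dense set of units whose isotropy groups lie in $\IG$. For each such unit, the subalgebra is mapped onto the reduced C*-algebra of the isotropy group, and the states that factor through this map are shown to extend uniquely, by a nonunital form of a theorem of Anderson \cite{Anderson}. The GNS representations of the extended states are then shown to be jointly faithful, and an abstract uniqueness theorem finishes the argument. Eagle, Goerke, and Laca \cite{EGL} adapt this plan to families of open subgroupoids. A second approach, for untwisted groupoids that need not be Hausdorff, is due to Christensen and Neshveyev \cite[Section~4]{CN} and has been refined by Starling \cite[Proposition~2.2]{Starling}. It studies the fibres of an ideal in possibly exotic completions of the isotropy group algebras. Both approaches also yield information about states or ideals that we do not try to recover.

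We show that the uniqueness theorem itself needs no analysis of the isotropy groups. Suppose that $\Psi$ is injective on $C_r^*(\IG;\IE)$, and take a compactly supported function $f \in C_r^*(\GG;\EE)$. For a dense set of units $x$, depending on $f$, there is a bump function $g$ at $x$ such that $gfg$ is supported in $\IE$. Then
\[
\abs{f(x)} = \abs{(gfg)(x)} \le \norm{gfg}_r = \norm{\Psi(gfg)} \le \norm{\Psi(f)}.
\]
This estimate forces every regular representation to vanish on $\ker(\Psi)$, and so $\Psi$ is injective.

The ingredients of this argument have clear precedents. Bounding the diagonal part of $f$ by $\norm{\Psi(f)}$ is the classical method for topologically free actions and effective groupoids; see Archbold and Spielberg \cite{AS}, Exel \cite{Exel}, and Sims \cite[Lemma~4.2.5 and Theorem~4.2.7]{Sims}. Compression into the interior of the isotropy comes from \cite[Lemma~3.3(b)]{BNRSW} and \cite[Lemma~6.5]{Armstrong}, where it serves to establish unique extension of states. The purely algebraic analogues of the theorem \cite{CEP, BCC} also rest on compression. Our topological lemma is a version for arbitrary $\GG$ of a characterisation of effectiveness due to Brown, Clark, Farthing, and Sims \cite[Lemma~3.1]{BCFS}. What we add is the observation that the classical method still works when $gfg$ lands in the possibly noncommutative algebra $C_r^*(\IG;\IE)$. There is no need to identify $gfg$ or to compute its norm, because the trivial lower bound $\abs{(gfg)(x)}$ is enough.

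\subsection{Outline}

Section~\ref{sec: prelim} recalls the definitions and constructs the bump functions. In Section~\ref{sec: uniqueness} we check that $C_r^*(\IG;\IE)$ embeds in $C_r^*(\GG;\EE)$ (Proposition~\ref{prop: embedding}), and we prove the uniqueness theorem without any countability hypothesis (Theorem~\ref{thm: uniqueness}). We finish by noting that the same proof allows $\IG$ to be replaced by certain other open subgroupoids (Corollary~\ref{cor: subgroupoids}). Beyond the construction of $C_r^*(\GG;\EE)$, we use only Urysohn's lemma and the facts that homomorphisms of C*-algebras are contractive and that injective ones are isometric.

\section{Preliminaries}
\label{sec: prelim}

This section fixes our notation, which follows \cite{Armstrong}. Everything in it is standard, and \cite{Sims} is a general reference.

A \emph{Hausdorff \'etale groupoid} is a locally compact Hausdorff groupoid $\GG$ whose range and source maps $r, s\colon \GG \to \GGo$ are local homeomorphisms. We do not assume that $\GG$ is second-countable. The unit space $\GGo$ is open in $\GG$, and $\GG$ is covered by \emph{open bisections}, which are open sets on which $r$ and $s$ are injective. We put $\GG_x \coloneqq s^{-1}(x)$ for $x \in \GGo$. If $R, S \subseteq \GGo$ and $X \subseteq \GG$, then
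\[
RXS = \{ \gamma \in X : r(\gamma) \in R \text{ and } s(\gamma) \in S \},
\]
and this set is open whenever $R$, $X$, and $S$ are. The interior of $\Iso(\GG) \coloneqq \{ \gamma \in \GG : r(\gamma) = s(\gamma) \}$ is denoted by $\IG$. It is an open subgroupoid containing $\GGo$.

\subsection{Twists and their restrictions}

\begin{definition}
A \emph{twist} over a Hausdorff \'etale groupoid $\GG$ consists of a locally compact Hausdorff groupoid $\EE$, a continuous injective homomorphism $i\colon \GGo \times \T \to \EE$, and a continuous surjective homomorphism $q\colon \EE \to \GG$, subject to the following conditions.
\begin{enumerate}[label=(\alph*)]
\item Both maps restrict to homeomorphisms of unit spaces, and $q^{-1}(x) = i(\{x\} \times \T)$ for every $x \in \GGo$. We use $q$ to identify $\EEo$ with $\GGo$.
\item For $z \in \T$ and $\varepsilon \in \EE$, the element $z \cdot \varepsilon \coloneqq i(r(\varepsilon),z) \, \varepsilon$ is equal to $\varepsilon \, i(s(\varepsilon),z)$.
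\item Each point of $\GG$ has an open neighbourhood $W$ carrying a continuous section $P\colon W \to \EE$ of $q$ for which $(\gamma,z) \mapsto z \cdot P(\gamma)$ is a homeomorphism of $W \times \T$ onto $q^{-1}(W)$.
\end{enumerate}
\end{definition}

The fibres of $q$ are thus the orbits of a free action of $\T$. If $\HH$ is an open subgroupoid of $\GG$ containing $\GGo$, then restricting the sections in~(c) shows that $q^{-1}(\HH)$ is a twist over $\HH$. Condition~(c) also shows that $q$ is open, so taking preimages under $q$ commutes with taking interiors. Since $\Iso(\EE) = q^{-1}(\Iso(\GG))$, the interior $\IE$ of $\Iso(\EE)$ is precisely the twist $q^{-1}(\IG)$ over $\IG$.

\subsection{Reduced C*-algebras of twists}

A complex function $f$ on a $\T$-invariant subset of $\EE$ is \emph{equivariant} if $f(z \cdot \varepsilon) = z f(\varepsilon)$ for all $z$ and $\varepsilon$. The equivariant functions in $C_c(\EE)$ form a $*$-algebra $\Sigma_c(\GG;\EE)$ under the operations
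\begin{equation} \label{eqn: convolution}
(fg)(\varepsilon) \coloneqq \sum_{\gamma \in \GG_{s(\varepsilon)}} f(\varepsilon \tilde\gamma^{-1}) \, g(\tilde\gamma) \quad \text{ and } \quad f^*(\varepsilon) \coloneqq \overline{f(\varepsilon^{-1})}.
\end{equation}
Here $\tilde\gamma$ is any element of $q^{-1}(\gamma)$; by equivariance, the choice does not matter. For $x \in \GGo$, let $L^2(\GG_x;\EE_x)$ be the Hilbert space of equivariant functions $\xi$ on $\EE_x \coloneqq q^{-1}(\GG_x)$ with $\norm{\xi}^2 \coloneqq \sum_{\gamma \in \GG_x} \abs{\xi(\tilde\gamma)}^2 < \infty$. The \emph{regular representation} $\pi_x$ of $\Sigma_c(\GG;\EE)$ on this space is defined by putting $\xi$ in place of $g$ in the convolution formula. The C*-algebra $C_r^*(\GG;\EE)$ is the completion of $\Sigma_c(\GG;\EE)$ in the norm $\norm{f}_r \coloneqq \sup_x \norm{\pi_x(f)}$. Thus each $\pi_x$ extends to $C_r^*(\GG;\EE)$, and $\bigoplus_x \pi_x$ is faithful.

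For $\zeta \in \EE_x$, let $\delta_\zeta$ be the equivariant function on $\EE_x$ that equals $1$ at $\zeta$ and vanishes off $\T \cdot \zeta$. These unit vectors span a dense subspace of $L^2(\GG_x;\EE_x)$, and
\begin{equation} \label{eqn: matrix}
\langle \pi_x(f) \delta_\zeta, \delta_\varepsilon \rangle = (\pi_x(f) \delta_\zeta)(\varepsilon) = f(\varepsilon \zeta^{-1}) \quad \text{for all } f \in \Sigma_c(\GG;\EE) \text{ and } \varepsilon, \zeta \in \EE_x.
\end{equation}
In particular, $\langle \pi_x(f) \delta_x, \delta_x \rangle = f(x)$, and so $\abs{f(x)} \le \norm{f}_r$.

\begin{lemma} \label{lemma: bump}
Suppose that $\EE$ is a twist over a Hausdorff \'etale groupoid $\GG$, and fix $x \in \GGo$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The vector $\delta_x$ is cyclic for $\pi_x$.
\item For each open neighbourhood $V \subseteq \GGo$ of $x$, there exists $g \in \Sigma_c(\GG;\EE)$ with $\norm{g}_r \le 1$ such that every $f \in \Sigma_c(\GG;\EE)$ satisfies
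\[
(gfg)(x) = f(x) \quad \text{ and } \quad q(\supp(gfg)) \subseteq V \, q(\supp(f)) \, V.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\zeta \in \EE$ and an open neighbourhood $W$ of $q(\zeta)$, there exists $g \in \Sigma_c(\GG;\EE)$ with $g(\zeta) = 1 = \norm{g}_\infty$ and $q(\supp(g)) \subseteq W$. Indeed, shrink $W$ so that it carries a trivialising section $P$, and multiply $P$ by a constant so that $P(q(\zeta)) = \zeta$. Choose $h \in C_c(W)$ with $h(q(\zeta)) = 1 = \norm{h}_\infty$, put $g(z \cdot P(\gamma)) \coloneqq z \, h(\gamma)$ for $\gamma \in W$ and $z \in \T$, and extend $g$ by zero.

For~(a), take any $\zeta \in \EE_x$ and let $W$ be a bisection. Then $\pi_x(g) \delta_x = g|_{\EE_x} = \delta_\zeta$ by \eqref{eqn: matrix}.

For~(b), take $\zeta = x$ and $W = V$. Since $g$ vanishes off $q^{-1}(\GGo)$, formula \eqref{eqn: convolution} shows that each $\pi_y(g)$ is multiplication by $g \circ r$, so that $\norm{g}_r \le 1$. It also gives
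\[
(gfg)(\varepsilon) = g(r(\varepsilon)) \, f(\varepsilon) \, g(s(\varepsilon)) \quad \text{for all } \varepsilon \in \EE.
\]
Both assertions follow, because $g(x) = 1$ and $q(\supp(g))$ is a compact subset of $V$.
\end{proof}

\section{A direct proof of the uniqueness theorem}
\label{sec: uniqueness}

In this section we state and prove the uniqueness theorem. Its statement involves an embedding that is well known (see \cite[Proposition~1.9]{Phillips} and \cite[Lemma~2.7]{BFPR}). We begin with the usual proof of this embedding, so that nothing is left to a citation.

\begin{prop} \label{prop: embedding}
Suppose that $\EE$ is a twist over a Hausdorff \'etale groupoid $\GG$. Let $\HH$ be an open subgroupoid containing $\GGo$, and put $\FF \coloneqq q^{-1}(\HH)$. Extension of functions by zero induces an injective homomorphism $\iota_r\colon C_r^*(\HH;\FF) \to C_r^*(\GG;\EE)$, whose image contains every $f \in \Sigma_c(\GG;\EE)$ with $q(\supp(f)) \subseteq \HH$.
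\end{prop}

\begin{proof}
Since $\FF$ is an open subgroupoid of $\EE$, extension by zero is a $*$-homomorphism $\iota$ from $\Sigma_c(\HH;\FF)$ onto $\{ f \in \Sigma_c(\GG;\EE) : q(\supp(f)) \subseteq \HH \}$. We need only show that $\iota$ is isometric.

Fix $x \in \GGo$. The cosets $\FF\zeta$ with $\zeta \in \EE_x$ partition $\EE_x$ into $\T$-invariant sets. They split $L^2(\GG_x;\EE_x)$ into orthogonal summands, each of which is invariant under $\pi_x \circ \iota$ by \eqref{eqn: matrix}. Fix $\zeta \in \EE_x$, and let $y \coloneqq r(\zeta)$. Right translation by $\zeta$ gives a unitary $\delta_\eta \mapsto \delta_{\eta\zeta}$ from $L^2(\HH_y;\FF_y)$ onto the summand belonging to $\FF\zeta$. Since $(\eta\zeta)(\theta\zeta)^{-1} = \eta\theta^{-1}$ for $\eta, \theta \in \FF_y$, formula \eqref{eqn: matrix} shows that this unitary intertwines the regular representation of $\Sigma_c(\HH;\FF)$ at $y$ with $\pi_x \circ \iota$. So $\pi_x \circ \iota$ is a direct sum of regular representations of $\Sigma_c(\HH;\FF)$, and the one at $x$ occurs (take $\zeta = x$). Taking the supremum over $x$ gives $\norm{\iota(f)}_r = \norm{f}_r$.
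\end{proof}

We can now state the theorem. For second-countable $\GG$, it is \cite[Theorem~6.3]{Armstrong}.

\begin{theorem}[Uniqueness theorem] \label{thm: uniqueness}
Suppose that $\EE$ is a twist over a Hausdorff \'etale groupoid $\GG$, and let $\iota_r\colon C_r^*(\IG;\IE) \to C_r^*(\GG;\EE)$ be the embedding given by Proposition~\ref{prop: embedding}. A homomorphism $\Psi$ from $C_r^*(\GG;\EE)$ to a C*-algebra is injective if and only if $\Psi \circ \iota_r$ is injective.
\end{theorem}

The proof requires one topological lemma, in which the twist plays no part.

\begin{lemma} \label{lemma: shrink}
Let $K$ be a compact subset of a Hausdorff \'etale groupoid $\GG$. Every nonempty open set $U \subseteq \GGo$ contains a nonempty open set $V$ such that $VKV \subseteq \IG$.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many open bisections. We can shrink $U$ once for each of them, so it suffices to prove the statement with a single open bisection $B$ in place of $K$.

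If the open set $UBU$ is contained in $\Iso(\GG)$, then it is contained in $\IG$, and we take $V \coloneqq U$. Otherwise, some $\gamma \in UBU$ has $r(\gamma) \ne s(\gamma)$. Choose disjoint open sets $R, S \subseteq U$ with $r(\gamma) \in R$ and $s(\gamma) \in S$, and let $V \coloneqq s(RBS)$. This is an open subset of $S$ containing $s(\gamma)$. Since $s$ is injective on $B$, any element of $B$ with source in $V$ belongs to $RBS$. Its range therefore lies in $R$, which is disjoint from $V$. So $VBV = \varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: uniqueness}]
If $\Psi$ is injective, then so is $\Psi \circ \iota_r$. Conversely, suppose that $\Psi \circ \iota_r$ is injective. Then $\Psi$ is isometric on the image of $\iota_r$. We claim that
\begin{equation} \label{eqn: estimate}
\abs{f(x)} \le \norm{\Psi(f)} \quad \text{for all } f \in \Sigma_c(\GG;\EE) \text{ and } x \in \GGo.
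\end{equation}
If this fails for some $f$, then the open set $U \coloneqq \{ x \in \GGo : \abs{f(x)} > \norm{\Psi(f)} \}$ is nonempty. By Lemma~\ref{lemma: shrink}, it contains a nonempty open set $V$ with $V \, q(\supp(f)) \, V \subseteq \IG$. Pick $x \in V$, and take $g$ as in Lemma~\ref{lemma: bump}(b). Then $q(\supp(gfg)) \subseteq \IG$, so $gfg$ lies in the image of $\iota_r$. Hence
\[
\abs{f(x)} = \abs{(gfg)(x)} \le \norm{gfg}_r = \norm{\Psi(g) \Psi(f) \Psi(g)} \le \norm{\Psi(f)}.
\]
This contradicts $x \in U$, and proves \eqref{eqn: estimate}.

Fix $x \in \GGo$. Since $f(x) = \langle \pi_x(f) \delta_x, \delta_x \rangle$, the estimate \eqref{eqn: estimate} extends by continuity to
\[
\abs{\langle \pi_x(a) \delta_x, \delta_x \rangle} \le \norm{\Psi(a)} \quad \text{for all } a \in C_r^*(\GG;\EE).
\]
Now let $a \in \ker(\Psi)$. For all $b, c \in C_r^*(\GG;\EE)$ we have $c^*ab \in \ker(\Psi)$, and therefore
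\[
\langle \pi_x(a) \pi_x(b) \delta_x, \pi_x(c) \delta_x \rangle = \langle \pi_x(c^*ab) \delta_x, \delta_x \rangle = 0.
\]
As $\delta_x$ is cyclic by Lemma~\ref{lemma: bump}(a), we obtain $\pi_x(a) = 0$. This holds for every $x$, so $a = 0$.
\end{proof}

\begin{remark}
Second countability is unnecessary because the unit $x$ is chosen after $f$, so that only finitely many bisections are involved. The proofs in \cite{BNRSW, Armstrong} work instead with units whose entire isotropy group lies in $\IG$, and in general there may be no such units. For example, let $\GG$ be the transformation groupoid of the isometry group of $\R$, regarded as a discrete group acting on $\R$. A nontrivial isometry has at most one fixed point, so $\IG = \GGo$, but every point is fixed by a reflection.
\end{remark}

We end with a variant that allows subgroupoids smaller than $\IG$. Since $s$ is open, its density hypothesis holds whenever the units whose isotropy groups lie in $\HH$ are dense in $\GGo$. For trivial twists, that case is already covered by \cite{CN, EGL}.

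\begin{cor} \label{cor: subgroupoids}
Suppose that $\EE$ is a twist over a Hausdorff \'etale groupoid $\GG$. Let $\HH$ be an open subgroupoid containing $\GGo$ such that $\HH \cap \IG$ is dense in $\IG$. Then every homomorphism of $C_r^*(\GG;\EE)$ that is injective on $\iota_r\big(C_r^*(\HH;q^{-1}(\HH))\big)$ is injective.
\end{cor}

\begin{proof}
The proof of Theorem~\ref{thm: uniqueness} applies unchanged once we know that Lemma~\ref{lemma: shrink} holds with $\HH$ in place of $\IG$. As before, it suffices to treat one open bisection $B$. The proof of that lemma gives a nonempty open set $V \subseteq U$ with $VBV \subseteq \IG$. If $VBV$ is empty, then we are done. Otherwise the open set $VBV$ meets $\HH$, so $V' \coloneqq s(VBV \cap \HH)$ is a nonempty open subset of $V$. Since $s$ is injective on $B$, we have $V'BV' \subseteq \HH$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson}
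J.~Anderson, \emph{Extensions, restrictions, and representations of states on C*-algebras}, Trans. Amer. Math. Soc. \textbf{249} (1979), 303--329.

\bibitem{AS}
R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete C*-dynamical systems}, Proc. Edinburgh Math. Soc. (2) \textbf{37} (1994), 119--124.

\bibitem{Armstrong}
B.~Armstrong, \emph{A uniqueness theorem for twisted groupoid C*-algebras}, J. Funct. Anal. \textbf{283} (2022), 109551; arXiv:2103.03063.

\bibitem{BCC}
R.~Bongcawel-Muit, L.~R.~B. Cabardo, and L.~O. Clark, \emph{Uniqueness theorems for twisted Steinberg algebras}, preprint, 2026, arXiv:2605.11566.

\bibitem{BCFS}
J.~H. Brown, L.~O. Clark, C.~Farthing, and A.~Sims, \emph{Simplicity of algebras associated to \'etale groupoids}, Semigroup Forum \textbf{88} (2014), 433--452.

\bibitem{BFPR}
J.~H. Brown, A.~H. Fuller, D.~R. Pitts, and S.~A. Reznikoff, \emph{Graded C*-algebras and twisted groupoid C*-algebras}, New York J. Math. \textbf{27} (2021), 205--252.

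\bibitem{BNRSW}
J.~H. Brown, G.~Nagy, S.~Reznikoff, A.~Sims, and D.~P. Williams, \emph{Cartan subalgebras in C*-algebras of Hausdorff \'etale groupoids}, Integral Equations Operator Theory \textbf{85} (2016), 109--126.

\bibitem{CN}
J.~Christensen and S.~Neshveyev, \emph{Isotropy fibers of ideals in groupoid C*-algebras}, Adv. Math. \textbf{447} (2024), 109696; arXiv:2308.10768.

\bibitem{CEP}
L.~O. Clark, R.~Exel, and E.~Pardo, \emph{A generalized uniqueness theorem and the graded ideal structure of Steinberg algebras}, Forum Math. \textbf{30} (2018), 533--552.

\bibitem{EGL}
C.~J. Eagle, G.~Goerke, and M.~Laca, \emph{Relative topological principality and the ideal intersection property for groupoid C*-algebras}, arXiv:2312.03204.

\bibitem{Exel}
R.~Exel, \emph{Non-Hausdorff \'etale groupoids}, Proc. Amer. Math. Soc. \textbf{139} (2011), 897--907.

\bibitem{Kumjian}
A.~Kumjian, \emph{On C*-diagonals}, Canad. J. Math. \textbf{38} (1986), 969--1008.

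\bibitem{Phillips}
N.~C. Phillips, \emph{Crossed products of the Cantor set by free minimal actions of $\mathbb{Z}^d$}, Comm. Math. Phys. \textbf{256} (2005), 1--42.

\bibitem{Renault}
J.~Renault, \emph{A groupoid approach to C*-algebras}, Lecture Notes in Math., vol.~793, Springer, Berlin, 1980.

\bibitem{Sims}
A.~Sims, \emph{Hausdorff \'etale groupoids and their C*-algebras}, in Operator algebras and dynamics: groupoids, crossed products, and Rokhlin dimension, Birkh\"auser, 2020. Numbering follows arXiv:1710.10897.

\bibitem{Starling}
C.~Starling, \emph{Uniqueness theorems for combinatorial C*-algebras}, preprint, 2026, arXiv:2604.21116.

\end{thebibliography}

\end{document}
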